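# Sharp $L^p$ Poincaré inequalities for the Kusuoka gradient on nested fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pietruska-Pałuba and Stós bounded the mean oscillation of a function on a nested fractal by the $L^2$ mean of its Kusuoka gradient. We show that, under their hypotheses, an $L^p$ mean with $p<2$ controls the full oscillation, and we find the exact threshold for $p$. On Sierpiński gaskets of every dimension we determine all admissible pairs of exponents. There the mean oscillation inequality holds on cells down to $p=1$, but on balls exactly when $p>1+\log N/\log(N+2)$, where $N$ is the number of vertices. We deduce that the harmonic Sierpiński gasket supports a $p$-Poincaré inequality if and only if $p>\log 15/\log 5$.

## 1. Introduction

### 1.1. Setting

Let $K$ be a nested fractal of diameter 1, generated by similitudes $\phi_1,\dots,\phi_M$ of ratio $1/L$. Let $V_0$ be its set of essential fixed points and put $b=\#V_0$. For a word $w$ of length $|w|=n$, the set $K_w=\phi_w(K)$ is an *$n$-cell*. Its set of vertices is $\partial K_w=\phi_w(V_0)$.

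Let $\mu$ be the normalized Hausdorff measure, $d$ the Hausdorff dimension and $d_w$ the walk dimension. Let $(\mathcal E,\mathcal F)$ be the Brownian Dirichlet form, with scaling factor $\rho=L^{d_w-d}>1$.

Write $\nu_f$ for the energy measure of $f\in\mathcal F$. The Kusuoka measure is $\nu=\sum_{j=1}^{b-1}\nu_{h_j}$, where $(h_j)$ is any $\mathcal E$-orthonormal basis of the harmonic functions modulo constants. Let $|\nabla f|^2$ be the $\nu$-density of the absolutely continuous part of $\nu_f$.

The gradient in [PS] is defined using the inverses of the maps $H_i:h\mapsto h\circ\phi_i$ on harmonic functions modulo constants. In that setting $|\nabla f|^2$ is the quantity denoted there by $\langle\nabla f,Z\nabla f\rangle$. We assume only that **$\nu(K_w)>0$ for all $w$**. Without this assumption no Poincaré inequality can hold, since a function supported in a null cell has $|\nabla f|=0$.

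Put
$$
\operatorname{Osc}_q(f;E)=\Big(\frac1{\mu(E)}\int_E|f-f_E|^q\,d\mu\Big)^{1/q},\qquad
G_p(f;E)=\Big(\frac1{\nu(E)}\int_E|\nabla f|^p\,d\nu\Big)^{1/p},
$$
where $f_E$ is the $\mu$-mean. Let $\operatorname{Osc}_\infty(f;E)=\operatorname{osc}_Ef=\sup_Ef-\inf_Ef$, and
$$\ell(w)=\big(\rho^{-|w|}\nu(K_w)\big)^{1/2}.$$
We study the cell and ball inequalities
$$
\mathrm C(q,p):\qquad \operatorname{Osc}_q(f;K_w)\le C\,\ell(w)\,G_p(f;K_w),
$$
$$
\mathrm B(q,p):\qquad \operatorname{Osc}_q(f;B)\le C\,r^{d_w/2}\Big(\frac{\nu(AB)}{r^d}\Big)^{1/2}G_p(f;AB).
$$
They are required for all $f\in\mathcal F$, all words $w$, and all closed balls $B=B(x,r)$ of $K$ with $0<r\le1$. The constants $C$ and $A\ge1$ are independent of these data, and $AB=B(x,Ar)$. By Hölder's inequality, both statements become stronger when $p$ decreases or $q$ increases.

For balls we use Property (P) of [PS], in the following equivalent form.

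**(P)** There is $\alpha>0$ such that disjoint $n$-cells are at distance at least $\alpha L^{-n}$, for all $n$.

### 1.2. Previous results

The main theorems of Pietruska-Pałuba and Stós [PS] are $\mathrm C(1,2)$, with the adjacent cells included on the right, and, under (P), the inequality $\mathrm B(1,2)$. The latter reads
$$
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le Cr^{d_w/2}\Big(\frac1{r^d}\int_{AB}|\nabla f|^2\,d\nu\Big)^{1/2}.\tag{1.1}
$$
For $p=2$, the improvement to $q=\infty$ is the standard resistance estimate [Ki1]. Liu and Qian [LQ1, LQ2] proved related two-measure Sobolev inequalities on the gasket and its products.

There are also $L^p$ Poincaré inequalities in which the gradient is replaced by an object depending on $p$: a Korevaar–Schoen variation [BC], or a $p$-energy measure (see the survey [KS]). These have a different right-hand side and do not lower the exponent in (1.1).

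To my knowledge, the best available result for the Kusuoka gradient with $p<2$ concerns the standard planar gasket. Kigami's Gaussian heat kernel bounds [Ki2], the work of Koskela and Zhou [KoZ], and the Keith–Zhong theorem [KeZ] together give a $(2-\varepsilon)$-Poincaré inequality in the intrinsic metric, with an unspecified $\varepsilon>0$. This route does not extend to all nested fractals. Kajino and Murugan [KM] showed that such a Gaussian uniformization fails already for the higher-dimensional gaskets.

### 1.3. New results

Define
$$
\lambda_n=\inf_{w,\ |u|=n}\frac{\ell(wu)}{\ell(w)},\qquad
\lambda=\lim_{n\to\infty}\lambda_n^{1/n},\qquad
p_*=2-\frac{\log\rho}{\log(1/\lambda)},
$$
with $p_*=2$ if $\lambda=0$. We have $\lambda_{n+m}\ge\lambda_n\lambda_m$ and $\ell(wi)\le\rho^{-1/2}\ell(w)$. Hence the limit exists, equals $\sup_n\lambda_n^{1/n}$, and is less than 1. For $p<2$, the condition $p>p_*$ means $\rho\lambda^{2-p}>1$.

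The number $\ell(w)$ is the Hilbert–Schmidt norm of $H_{w_n}\cdots H_{w_1}$. So if the $H_i$ are invertible, as in [PS], then
$$p_*\le 2-\frac{\log\rho}{\log\max_i\|H_i^{-1}\|}<2 .$$

**Theorem 1.** Let $1<p<2$. Then $\mathrm C(\infty,p)$ holds if and only if $p>p_*$.

**Theorem 2.** Assume (P), and let $1<p<2$.

(a) If $p>p_*$, there are $C,A$ such that, with $n$ the least integer satisfying $L^{-n}\le r$,
$$\operatorname{osc}_{B}f\le C\max\{\ell(w)G_p(f;K_w):\ |w|=n,\ K_w\subset AB\}.$$

(b) $\mathrm B(\infty,p)$ holds if and only if $p>p_*$ and $\nu$ is doubling.

By Hölder's inequality, each term in the maximum in (a) is at most a constant times the right side of (1.1). Thus Theorems 1 and 2(a) strengthen both inequalities of [PS] with no extra hypothesis.

On gaskets we also settle the case of finite $q$, including all endpoints.

**Theorem 3.** Let $K\subset\mathbb R^{N-1}$ be the Sierpiński gasket with $N\ge3$ vertices. Then
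$$p_*=1+\frac{\log N}{\log(N+2)}.$$
Let $1\le p\le2$ and $1\le q\le\infty$.

(a) $\mathrm B(q,p)$ holds if and only if $p>p_*$.

(b) $\mathrm C(q,p)$ holds if and only if
$$p>p_*,\qquad\text{or}\qquad p=p_*\text{ and }q<\infty,\qquad\text{or}\qquad p<p_*\text{ and }q\le\frac{p(p_*-1)}{p_*-p}.$$
In particular, $\mathrm C(1,1)$ holds.

For $N=3$, the *harmonic Sierpiński gasket* is the metric measure space $(K,d_*,\nu)$, where
$$d_*(x,y)=\sup\{f(x)-f(y):f\in\mathcal F,\ \nu_f\le\nu\}.$$

**Corollary 4.** Let $1\le p<\infty$. The harmonic Sierpiński gasket supports a weak $(1,p)$-Poincaré inequality if and only if $p>\log15/\log5\approx1.683$.

The conjugate of this exponent is twice the exponent $\log15/\log9$ in the Strichartz–Tse conjecture on densities of harmonic energy measures, partly proved by Tsougkas [T]. We neither use nor settle that conjecture. For general nested fractals and finite $q$, we prove only the sufficiency of $p>p_*$ in $\mathrm C(q,p)$.

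The key new step is Lemma 5. It shows that the $L^1$ norm of the gradient forces the range of $f$ to lie near its finitely many boundary values, up to oscillations on small cells. We also use three classical devices: Caccioppoli-type test functions, Hedberg's splitting of a potential [H], and Maz'ya's truncation method (see [HK]).

## 2. Preliminaries

We use the following standard facts; see [Li, Ku, Ki1] and [FOT, §3.2]. Put $V_n=\bigcup_{|w|=n}\partial K_w$.

**(F1)** $K$ is connected, and distinct $n$-cells meet only in common vertices. A ball of radius $CL^{-n}$ meets a bounded number of $n$-cells. Each point of $V_0$ is the fixed point $z_i$ of some $\phi_i$, and $K_{i^n}$ is the only $n$-cell containing it.

**(F2)** $\mathcal F\subset C(K)$. A continuous $f$ belongs to $\mathcal F$ if and only if $f\circ\phi_w\in\mathcal F$ for all $|w|=n$. Every function on $V_n$ has a unique *$n$-harmonic* extension, that is, an extension harmonic on each $n$-cell. Harmonic functions obey the maximum principle.

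**(F3)** The mutual energy measures $\nu_{f,g}$ have no atoms and satisfy
$$\nu_{f,g}(K_w)=\rho^{|w|}\mathcal E(f\circ\phi_w,g\circ\phi_w).$$
They obey the Cauchy–Schwarz inequality, the Leibniz rule and the $C^1$ chain rule. If $h$ is harmonic, then $\nu_{g,h}(K_w)$ depends on $g$ only through $g|_{\partial K_w}$.

**(F4)** $\operatorname{osc}_{K_w}f\le C_0\big(\rho^{-|w|}\nu_f(K_w)\big)^{1/2}$.

If $h$ is harmonic and $\mathcal E(h)=1$, then $\nu_h\le\nu$. Hence
$$|\nabla h|\le1,\qquad |\nu_{f,h}|\le|\nabla f|\,|\nabla h|\,\nu.\tag{2.1}$$

For a fixed $p\in[1,2]$, put
$$\gamma(w)=\frac{\nu(K_w)}{\ell(w)^p}=\rho^{|w|}\ell(w)^{2-p}=\rho^{p|w|/2}\nu(K_w)^{1-p/2}.$$
Then $\mathrm C(q,p)$ takes the form
$$\gamma(w)\operatorname{Osc}_q(f;K_w)^p\le C\int_{K_w}|\nabla f|^p\,d\nu.\tag{2.2}$$
By Hölder's inequality and (F3),
$$\int_{K_v}|\nabla f|^p\,d\nu\le\mathcal E(f\circ\phi_v)^{p/2}\gamma(v).\tag{2.3}$$

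Fix a nonconstant $\psi_0\in\mathcal F$ vanishing on $V_0$. The *bump in $K_v$* is the function equal to $\psi_0\circ\phi_v^{-1}$ on $K_v$ and to 0 elsewhere. It belongs to $\mathcal F$. By (2.3), the integral of the $p$-th power of its gradient is at most $C\gamma(v)$.

## 3. Proof of Theorem 1

### 3.1. Sufficiency

**Lemma 5.** If $f\in\mathcal F$ and $K_v\subset K_w$, then
$$\operatorname{dist}\big(f(K_v),f(\partial K_w)\big)\le2bC_0\,\frac{\ell(v)}{\nu(K_v)}\int_{K_w}|\nabla f|\,d\nu .$$

*Proof.* Call the distance $\delta$, and assume $\delta>0$. Choose $\chi\in C^1(\mathbb R)$ with $\chi\ge0$ and $|\chi'|\le2/\delta$, equal to 1 on $f(K_v)$ and to 0 on $f(\partial K_w)$.

Let $h$ be one of the basis functions $h_j$. By (F4), the interval $h(K_v)$ has length at most $C_0\ell(v)$. So there is a nondecreasing $\eta\in C^1(\mathbb R)$ with $\eta'=1$ on $h(K_v)$ and $|\eta|\le C_0\ell(v)$.

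The function $g=\chi(f)\eta(h)$ vanishes on $\partial K_w$. By (F3),
$$0=\nu_{g,h}(K_w)=\int_{K_w}\chi(f)\eta'(h)\,d\nu_h+\int_{K_w}\chi'(f)\eta(h)\,d\nu_{f,h}.$$
The first integrand is nonnegative and equals 1 on $K_v$. With (2.1), this gives
$$\nu_h(K_v)\le\frac{2C_0\ell(v)}{\delta}\int_{K_w}|\nabla f|\,d\nu .$$
Sum over the basis. ∎

Suppose $p>p_*$. Fix $n$ so large that $\rho^n\lambda_n^{2-p}\ge(4b)^2$. Since $\lambda_n\le1$ and $p\le 2$,
$$\rho^{n/2}\ge4b,\qquad \gamma(wu)^{1/p}\ge4b\,\gamma(w)^{1/p}\quad\text{for all $w$ and all }|u|=n.\tag{3.1}$$
For $|u|=n$ we also have
$$\frac{\ell(wu)}{\nu(K_{wu})}=\frac1{\rho^{|wu|}\ell(wu)}\le\lambda_n^{-1}\frac{\ell(w)}{\nu(K_w)}.$$
By Lemma 5 and Hölder's inequality, every point of $f(K_w)$ is therefore within distance
$$\varepsilon=\max_{|u|=n}\operatorname{osc}_{K_{wu}}f+C\gamma(w)^{-1/p}\|\nabla f\|_{L^p(K_w,\nu)}$$
of $f(\partial K_w)$. This set has at most $b$ points, and $f(K_w)$ is an interval. So $\operatorname{osc}_{K_w}f\le2b\varepsilon$, that is,
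$$\operatorname{osc}_{K_w}f\le2b\max_{|u|=n}\operatorname{osc}_{K_{wu}}f+C\gamma(w)^{-1/p}\|\nabla f\|_{L^p(K_w,\nu)} .$$
Iterating $k$ times and using (3.1), we get
$$\operatorname{osc}_{K_w}f\le(2b)^k\max_{|u|=kn}\operatorname{osc}_{K_{wu}}f+C\sum_{j=0}^{k-1}2^{-j}\,\gamma(w)^{-1/p}\|\nabla f\|_{L^p(K_w,\nu)} .$$
By (F4) and (3.1), the first term is at most $C_02^{-k}\mathcal E(f)^{1/2}$. Letting $k\to\infty$ proves $\mathrm C(\infty,p)$.

### 3.2. Necessity

For a word $t$ of length $m\ge1$, let $\psi^t$ be the $m$-harmonic function equal to 1 on $\partial K_t$ and to 0 on the rest of $V_m$. Then $0\le\psi^t\le1$, with $\psi^t=1$ on $K_t$ and $\psi^t=0$ on $V_0\setminus K_t$. Put $e_m=\max_{|t|=m}\mathcal E(\psi^t)$.

**Lemma 6.** Let $t_0,\dots,t_{J-1}$ be words of length $m$. Put $v_0=v$ and $v_{k+1}=v_kt_k$. Assume one of the following:

(i) $K_{t_k}\cap V_0=\emptyset$ for every $k$;

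(ii) $t_k=i^m$ for every $k$, where $K_{i^m}\cap V_0=\{z_i\}$.

Then there is a piecewise harmonic $f$ with $\operatorname{osc}_{K_v}f=J$ such that $f=J$ on $K_{v_J}$, $0\le f\le k$ on $K_v\setminus K_{v_k}$ for each $k\le J$, and
$$\int_{K_v}|\nabla f|^p\,d\nu\le e_m^{p/2}\sum_{k<J}\gamma(v_k).$$

*Proof.* Let $f_k=\psi^{t_k}\circ\phi_{v_k}^{-1}$ on $K_{v_k}$, and $f_k=0$ on the rest of $K_v$. In case (i), $f_k$ vanishes on $\partial K_{v_k}$. In case (ii), it vanishes there except at $\phi_v(z_i)$, which by (F1) lies in no other cell of that level inside $K_v$. In both cases $f_k$ is continuous on $K_v$.

Let $f=\sum_{k<J}f_k$ on $K_v$, and extend it continuously to $K$ so that it is harmonic on the other $|v|$-cells. The stated values of $f$ are immediate, and $f$ vanishes at some vertex of $K_v$. On each cell $K_{v_kt}$ with $|t|=m$ and $t\ne t_k$, the difference $f-f_k$ is constant. Now apply (2.3) to each $f_k$. ∎

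Assume $\mathrm C(\infty,p)$. Testing (2.2) with bumps gives $\kappa>0$ such that
$$\gamma(wu)\ge\kappa\gamma(w)\qquad\text{for all }w,u.\tag{3.2}$$
We claim that
$$\gamma(wu)<2\gamma(w)\quad\Longrightarrow\quad|u|\le n_0,\tag{3.3}$$
with $n_0$ independent of $w$ and $u$. Given (3.3), we have $\rho^n\lambda_n^{2-p}\ge2$ for $n=n_0+1$. Then $\rho\lambda^{2-p}>1$, that is, $p>p_*$.

To prove the claim, suppose $\gamma(wu)<2\gamma(w)$. By (3.2), every word $v=wu_1\cdots u_j$ with $0\le j\le|u|$ satisfies
$$\kappa\gamma(w)\le\gamma(v)\le2\kappa^{-1}\gamma(w).\tag{3.4}$$
If $u$ contains a subword $t_0\cdots t_{J-1}$ as in Lemma 6, then (2.2) and (3.4) give $J^p\le Ce_m^{p/2}J$. Since $p>1$, it follows that $J\le J(m)$ for an integer $J(m)$ independent of $w$ and $u$.

Fix $s$ such that $K_{i^s}\cap V_0=\{z_i\}$ for every $z_i\in V_0$, and put $m=s(J(s)+1)$. Suppose that a subword $t$ of $u$ of length $m$ has $K_t\cap V_0\neq\emptyset$. By (F1), $t=i^m$ with $z_i\in V_0$. This is case (ii) with $J(s)+1$ blocks of length $s$, which is impossible.

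So case (i) applies to consecutive blocks of $u$ of length $m$. It gives $\lfloor|u|/m\rfloor\le J(m)$. This proves (3.3) and Theorem 1. ∎

## 4. Proof of Theorem 2

**Part (a).** Fix $k\ge1$ with $\alpha L^k>L$. Put $A=2L^k$ and $m=\max(n-k,0)$. Let $y\in B=B(x,r)$, and choose $m$-cells containing $x$ and $y$. These cells intersect: this is trivial if $m=0$, and otherwise follows from (P), because $r<L^{1-n}<\alpha L^{-m}$.

Their union is connected, lies in $AB$, and consists of at most $2M^k$ cells of level $n$. So $|f(x)-f(y)|$ is at most the sum of the oscillations of $f$ on these $n$-cells. Apply Theorem 1 to each.

**Part (b), sufficiency.** Fix a word $t$ with $K_t\cap V_0=\emptyset$. The cell $K_{wt}$ is disjoint from every $|w|$-cell other than $K_w$. By (P), $K_w$ therefore contains a ball of radius $cL^{-|w|}$.

If $\nu$ is doubling, it follows that $\nu(K_w)\asymp\nu(AB)$ for the cells occurring in (a). Since $\rho^{-n}\asymp r^{d_w-d}$, part (a) gives $\mathrm B(\infty,p)$.

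**Part (b), necessity.** For $B=B(x,L^{-n})$, the inequality $\mathrm B(\infty,p)$ implies
$$\rho^{np/2}\nu(B)^{1-p/2}(\operatorname{osc}_Bf)^p\le C\int_K|\nabla f|^p\,d\nu.\tag{4.1}$$
Testing with the bump in an $(n+1)$-cell containing $x$ gives $\nu(B(x,L^{-n}))\le C\nu(B(x,L^{-n-1}))$. So $\nu$ is doubling.

Taking $x\in K_w$ and $n=|w|$ in (4.1) gives
$$\gamma(w)(\operatorname{osc}_{K_w}f)^p\le C\int_K|\nabla f|^p\,d\nu.\tag{4.2}$$
Bumps again yield (3.2). It remains to prove (3.3).

Suppose $\gamma(wu)<2\gamma(w)$, so that (3.4) holds. Fix $x\in K_{wu}$ and $s$ with $L^s>3$. Put
$$n_k=|w|+sk,\qquad B_k=B(x,L^{-n_k}),\qquad J=\lfloor|u|/s\rfloor.$$
For $1\le k\le J$, let $g_k$ be the $n_{k+1}$-harmonic function equal to 1 at the vertices of the $n_{k+1}$-cells meeting $B_{k+1}$, and to 0 at the other points of $V_{n_{k+1}}$.

Then $g_k=1$ on $B_{k+1}$ and $g_k=0$ off $B_k$. The measure $\nu_{g_k}$ is carried by $B_k\setminus B_{k+1}$, and $\mathcal E(g_k)\le C\rho^{n_k}$ by (F1). Hölder's inequality, doubling and (3.4) give
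$$\int_K|\nabla g_k|^p\,d\nu\le C\rho^{pn_k/2}\nu(B_k)^{1-p/2}\le C\gamma(wu_1\cdots u_{sk})\le C\gamma(w).$$
The function $g=\sum_kg_k$ equals $J$ at $x$. It vanishes somewhere on $K_w$, because $\operatorname{diam}B_1<\operatorname{diam}K_w$. The measures $\nu_{g_k}$ are carried by disjoint sets, so (4.2) gives $J^p\le CJ$. This proves (3.3), and hence $p>p_*$. ∎

## 5. Sierpiński gaskets: proof of Theorem 3

Let $z_1,\dots,z_N$ be the vertices of a regular simplex. Put $\phi_i(x)=(x+z_i)/2$ and $z_{ij}=(z_i+z_j)/2$. Here $\rho=(N+2)/N$, and (P) holds by [PS, Appendix].

### 5.1. The harmonic matrices and the value of $p_*$

Identify a harmonic function modulo constants with its centred boundary vector in
$$X=\Big\{a\in\mathbb R^N:\sum_ia_i=0\Big\}.$$
Normalize $\mathcal E$ so that $\mathcal E(h)=|a|^2$. Then $\mathcal E(g,h)=\sum_ia_ig(z_i)$ for $g\in\mathcal F$.

The harmonic function with boundary values $a\in X$ has $h(z_{ij})=(a_i+a_j)/(N+2)$. Subtracting the mean over $\partial K_i$ gives $H_i=T_i/(N+2)$, where
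$$(T_ia)_i=Na_i,\qquad(T_ia)_j=a_j-a_i\quad(j\ne i).\tag{5.1}$$
The map $T_i$ is the identity on $\{a\in X:a_i=0\}$ and multiplies the orthogonal line by $N$. Therefore
$$|T_i^ka|^2=|a|^2+\frac N{N-1}(N^{2k}-1)a_i^2,\qquad|a|\le|T_ia|\le N|a|.\tag{5.2}$$

Let $T_w=T_{w_n}\cdots T_{w_1}$, and let $\tau(w)$ be its Hilbert–Schmidt norm. Then
$$\ell(w)=\frac{\tau(w)}{(N+2)^{|w|}},\qquad\gamma(w)=\theta^{|w|}\tau(w)^{2-p},\qquad\theta:=\frac{(N+2)^{p-1}}N.\tag{5.3}$$

**Comparable cells.** By (5.2), $\tau(w)\le\tau(wi)\le N\tau(w)$. Two distinct intersecting cells of the same level have addresses $vij^k$ and $vji^k$. Since $(T_ia)_j=-(T_ja)_i$, formula (5.2) gives $|T_j^kT_ia|\le N|T_i^kT_ja|$. So $\tau(vij^k)\le N\tau(vji^k)$.

Thus $\ell$ and $\nu$ change by bounded factors when we pass from a cell to a child or to a neighbour. With (P), this shows that $\nu$ is doubling. (For $N=3$, doubling is due to Kigami [Ki2].)

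**A bottleneck.** By (5.1), $(T_2T_1^na)_3=a_3-a_2$ for every $n$. By (5.2),
$$|T_3^kT_2T_1^na|^2\le(N^{2n+2}+3N^{2k})|a|^2 .$$
Also $\tau(1^n23^k)\ge\tau(1^n)\ge N^n$. Hence
$$\tau(1^n23^k)\asymp N^n\qquad(0\le k\le n).\tag{5.4}$$

Monotonicity of $\tau$ and (5.4) give $\lambda_n\asymp(N+2)^{-n}$. So $\lambda=1/(N+2)$, which yields the stated value of $p_*$. Note that $\theta=1$ exactly when $p=p_*$.

### 5.2. Proof of part (a)

For $p>p_*$, apply Theorem 2(b). For the converse it suffices to disprove $\mathrm B(1,p)$ at $p=p_*$. Fix $A\ge1$. Constants in this subsection may depend on $A$ but not on $n$.

Let $P_k=K_{1^n23^k}$ and $Q_k=K_{1^n32^k}$. The cells $P_0$ and $Q_0$ meet only at the point $\phi_1^n(z_{23})$, which belongs to every $P_k$ and $Q_k$.

Define $f$ on $P_0$ by Lemma 6(ii), with $v=1^n2$, $t_k=3$ and $J=n$. Put $f=n$ on $Q_0$, and extend $f$ harmonically to the other $(n+1)$-cells. Since $\theta=1$, (5.3) and (5.4) give
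$$\int_{P_0\cup Q_0}|\nabla f|^p\,d\nu\le Cn\,\gamma(1^n2).\tag{5.5}$$

Take any $x\in P_n$, and let $B=B(x,r)$ with $r=\alpha2^{-n-3}/A$. All $(n+2)$-cells meeting $P_1$ lie in $P_0\cup Q_0$. By (P), there is $k=k(A)$ such that, for all $n>k$,
$$P_k\cup Q_k\subset B\subset AB\subset P_0\cup Q_0.\tag{5.6}$$

We have $f\le k+1$ on $P_k\setminus P_{k+1}$ and $f=n$ on $Q_k$. Both sets carry a fixed proportion of $\mu(B)$, so $\operatorname{Osc}_1(f;B)\ge c(n-k-1)$.

On the other hand, (5.6) gives $\nu(AB)\asymp\nu(P_0)$. By (5.5), the right side of $\mathrm B(1,p)$ is then at most $Cn^{1/p}$. Since $p>1$, the inequality fails for large $n$. ∎

### 5.3. Part (b): necessity

Let $q<\infty$ and $w=1^n2$, and let $f$ be the bump in $K_{w3^n}$. Then $\operatorname{Osc}_q(f;K_w)\ge cN^{-n/q}$. By (2.2), (5.3) and (5.4), $\mathrm C(q,p)$ implies $N^{-np/q}\le C\theta^n$ for all $n$. So
$$\theta N^{p/q}\ge1,\qquad\text{equivalently}\qquad\frac pq\ge\frac{p_*-p}{p_*-1}.\tag{5.7}$$
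This is the stated restriction for $p<p_*$. Theorem 1 excludes $\mathrm C(\infty,p_*)$, and hence $\mathrm C(\infty,p)$ for all $p\le p_*$.

### 5.4. Part (b): sufficiency

For $p>p_*$ use Theorem 1. If $p=1$, condition (5.7) forces $q=1$. If $1<p<p_*$, the largest $q$ allowed by (5.7) exceeds $p$. It therefore suffices to treat two cases: $p=q=1$, and $1<p<q<\infty$ subject to (5.7).

Fix $w$. Choose a harmonic $h$ whose boundary vector $a\in X$ satisfies $|a|=1$ and $|T_wa|\ge\tau(w)/\sqrt N$. For words $v$ extending $w$, put
$$a^v=T_va\neq0,\qquad F(v)=N^{-|v|}|a^v|.$$
By (F3),
$$\nu_{g,h}(K_v)=N^{-|v|}\sum_ja_j^v\,g(\phi_vz_j),\qquad\nu_h(K_v)=\rho^{-|v|}F(v)^2.\tag{5.8}$$

Call an index $i$, and the vertex $\phi_vz_i$, *extremal for $v$* if $a_i^v$ is a largest or a smallest coordinate of $a^v$. The coordinates sum to zero, so an extremal $i$ satisfies the first inequality below. The second then follows from (5.2):
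$$|a_i^v|\ge\frac{|a^v|}{2N},\qquad|a^{vi}|^2\ge\frac54|a^v|^2.\tag{5.9}$$

Choose an extremal vertex $x_v$ for each $v$. This choice does not depend on $f$. For $f\in\mathcal F$, put
$$\beta=|\nabla f|\,|\nabla h|\,\nu,\qquad D(v)=\frac{2N^2}{F(v)}\sum_{i\text{ extremal for }v}\beta(K_{vi}).$$

**Lemma 7.** Let $x\in K_w$, and let $w=v_0,v_1,v_2,\dots$ be successive prefixes of an address of $x$. Then
$$|f(x)-f(x_w)|\le5\sum_{n\ge0}D(v_n).$$

*Proof.* Let $i$ be extremal for $v$. The numbers $a_j^{vi}=a_j^v-a_i^v$, $j\ne i$, are all nonnegative or all nonpositive. Apply (5.8) on $K_{vi}$ to
$$g=\big((f-f(\phi_vz_i))^2+\varepsilon\big)^{1/2}.$$
The chain rule and (2.1) give $|\nu_{g,h}|\le\beta$. Letting $\varepsilon\to0$, we obtain
$$N^{-|v|-1}\sum_{j\ne i}|a_j^v-a_i^v|\,|f(\phi_vz_{ij})-f(\phi_vz_i)|\le\beta(K_{vi}).$$
With (5.9), this yields
$$|f(\phi_vz_{ij})-f(\phi_vz_i)|\le\frac{2N^2\beta(K_{vi})}{F(v)}\qquad\text{if $i$ is extremal and }a_i^va_j^v\le0.\tag{5.10}$$

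If $a^v_i$ is largest and $a^v_j$ is smallest, two applications of (5.10) give $|f(\phi_vz_i)-f(\phi_vz_j)|\le D(v)$. So the values of $f$ at any two extremal vertices for $v$ differ by at most $2D(v)$.

Now let $j$ be any index. If $a_j^v\le0$, choose $i$ with $a_i^v$ largest. By (5.1), $a_i^{vj}$ is then a largest coordinate of $a^{vj}$. If $a_j^v>0$, choose $i$ with $a_i^v$ smallest; then $a_i^{vj}$ is a smallest coordinate. In both cases the point $\phi_vz_{ij}=\phi_{vj}z_i$ is extremal for $vj$, and (5.10) applies. Hence
$$|f(x_v)-f(x_{vj})|\le3D(v)+2D(vj).$$
Sum along the address, using $x_{v_n}\to x$ and the continuity of $f$. ∎

Let $\bar\mu$ be the normalized restriction of $\mu$ to $K_w$. Outside a countable set, addresses are unique, and we write $v_n=v_n(x)$. Since $\operatorname{Osc}_q(f;K_w)\le2\|f-f(x_w)\|_{L^q(\bar\mu)}$, it suffices to bound the latter norm. We may assume $f(x_w)=0$.

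**The case $p=q=1$.** Let $I(x)$ be the set of $n\geq0$ for which the last letter of $v_{n+1}(x)$ is extremal for $v_n(x)$. Integrating Lemma 7, and summing over the words $v$ that extend $w$, gives
$$\int|f|\,d\bar\mu\le5\sum_vN^{|w|-|v|}D(v)=10N^{|w|+2}\int_{K_w}\sum_{n\in I(x)}\frac1{|a^{v_n(x)}|}\,d\beta(x).$$
The sequence $|a^{v_n(x)}|$ is nondecreasing. By (5.9), it grows by a factor of at least $\sqrt5/2$ after each $n\in I(x)$. The inner sum is therefore at most $C/|a^w|$, and
$$\int|f|\,d\bar\mu\le C\frac{N^{|w|}}{\tau(w)}\int_{K_w}|\nabla f|\,d\nu.$$
For $p=1$ we have $\gamma(w)=N^{-|w|}\tau(w)$, so this is $\mathrm C(1,1)$.

**The case $1<p<q<\infty$.** Let $\sigma=\gamma(w)^{-1}|\nabla f|^p\nu$ on $K_w$, and let $S=\sigma(K_w)$.

The conjugate exponent satisfies $p'\ge2$, and $|\nabla h|\le1$. So $\int_{K_v}|\nabla h|^{p'}d\nu\le\nu_h(K_v)$. Hölder's inequality and (5.8) give
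$$D(v)\le C\frac{\nu_h(K_v)^{1/p'}}{F(v)}\big(\gamma(w)\sigma(K_v)\big)^{1/p}
=C\left(\frac{\gamma(w)\sigma(K_v)}{\theta^{|v|}|a^v|^{2-p}}\right)^{1/p}.$$
Using $|a^v|\ge|a^w|\ge\tau(w)/\sqrt N$, then (5.3) and (5.7), we get
$$D(v_n)\le C\theta^{-n/p}\sigma(K_{v_n})^{1/p}\le CN^{n/q}\sigma(K_{v_n})^{1/p}.$$

If $S=0$, Lemma 7 shows that $f=0$ on $K_w$. Otherwise put $\sigma^*(x)=\sup_nN^n\sigma(K_{v_n(x)})\ge S$. Selecting maximal cells gives $\bar\mu(\sigma^*>t)\le S/t$. By Lemma 7, splitting the sum where $N^n$ passes $\sigma^*(x)/S$,
$$|f(x)|\le C\sum_{n\ge0}N^{n/q}\min\{S,N^{-n}\sigma^*(x)\}^{1/p}\le CS^{1/p}\big(\sigma^*(x)/S\big)^{1/q}.$$
Thus every $f\in\mathcal F$ with $f(x_w)=0$ satisfies
$$t^q\,\bar\mu(|f|\ge t)\le C\Big(\gamma(w)^{-1}\int_{K_w}|\nabla f|^p\,d\nu\Big)^{q/p}\qquad(t>0).\tag{5.11}$$

For $k\in\mathbb Z$, choose $\chi_k\in C^1(\mathbb R)$ with $|\chi_k'|\le2$, equal to 0 on $[-2^k,2^k]$ and to $2^k$ outside $(-2^{k+1},2^{k+1})$. Applying (5.11) to $\chi_k(f)$ gives
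$$2^{kq}\bar\mu(|f|\ge2^{k+1})\le C\,\sigma\big(2^k<|f|<2^{k+1}\big)^{q/p}.$$
Since $q\ge p$, summing over $k$ yields $\int|f|^q\,d\bar\mu\le CS^{q/p}$. This is $\mathrm C(q,p)$, and Theorem 3 is proved. ∎

## 6. Proof of Corollary 4

Let $N=3$, and write $B_*$ for balls in the metric $d_*$. The weak $(1,p)$-Poincaré inequality states that there are $C,A$ such that
$$\frac1{\nu(B_*)}\int_{B_*}|f-f^\nu_{B_*}|\,d\nu\le Cr\Big(\frac1{\nu(AB_*)}\int_{AB_*}(\operatorname{Lip}f)^p\,d\nu\Big)^{1/p}\tag{6.1}$$
for all balls $B_*$ of radius $r$ and all $d_*$-Lipschitz $f$. Here $f^\nu_{B_*}$ is the $\nu$-mean and $\operatorname{Lip}f$ is the pointwise Lipschitz constant. In complete doubling spaces this is equivalent to the formulation with upper gradients [Ke].

By [Ki2, Ka], $d_*$ induces the original topology, $\nu$ is doubling for $d_*$, and the heat kernel has Gaussian bounds. In particular the weak $(1,2)$-Poincaré inequality for $|\nabla f|$ holds. Under these conditions, [KoZ, Theorems 2.1 and 2.2] show that every Lipschitz $f$ belongs to $\mathcal F$ and satisfies
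$$|\nabla f|\le\operatorname{Lip}f\le C|\nabla f|\qquad\nu\text{-a.e.}$$
So we may replace $\operatorname{Lip}f$ by $|\nabla f|$ in (6.1).

**Balls and cells.** Let $U(w)$ be the union of the $|w|$-cells meeting $K_w$. We need the following comparison, a version of which appears in [Ki2, Ka]:
$$B_*(x,c_1\ell(w))\subset U(w)\subset B_*(x,C_1\ell(w))\qquad(x\in K_w).\tag{6.2}$$
The second inclusion follows from (F4) and the comparability of neighbouring cells.

For the first, let $K_v$ be a neighbour of $K_w$, meeting it at $y$. Choose a harmonic $h$ with $\mathcal E(h)=1$ and $\mathcal E(h\circ\phi_v)\ge\ell(v)^2/2$. Let $s,t$ be the increments of $h$ from $y$ to the other two vertices of $K_v$. Then
$$\delta:=\max(|s|,|t|)/10\ge c\,\ell(w).$$
In the child of $K_v$ containing $y$, the corresponding increments are $(2s+t)/5$ and $(s+2t)/5$. So in one of these two cells, both increments have absolute value at least $\delta$: use $K_v$ if $\min(|s|,|t|)\ge\max(|s|,|t|)/4$, and the child otherwise.

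On that cell put $g=\chi((h-h(y))/\delta)$, where $\chi\in C^1$ is a fixed function supported in $[-1,1]$ with $\chi(0)=1$. Do this for every neighbour. Set $g=1$ on $K_w$ and $g=0$ elsewhere. Then $g\in\mathcal F$, $g=0$ off $U(w)$, and $\nu_g\le C\ell(w)^{-2}\nu$. The definition of $d_*$ now gives the first inclusion.

**Sufficiency.** We may assume $p_*<p<2$ and $r\le\operatorname{diam}(K,d_*)$. Given $B_*=B_*(x,r)$, let $w$ be the longest prefix of an address of $x$ with $c_1\ell(w)\ge r$, or the empty word if there is none. Since
$$\ell(w)/5\le\ell(wi)\le3\ell(w)/5,\tag{6.3}$$
we have $\ell(w)\asymp r$. By (6.2), $B_*\subset U(w)\subset AB_*$ for a fixed $A$.

The set $U(w)$ consists of at most four cells $K_v$. Each satisfies $\ell(v)\asymp r$ and, by doubling, $\nu(K_v)\asymp\nu(AB_*)$. Theorem 1 gives
$$\operatorname{osc}_{B_*}f\le Cr\,G_p(f;AB_*),$$
which implies (6.1).

**Necessity.** It suffices to disprove (6.1) at $p=p_*$, for each fixed $A$. Use the function $f$ and the point $x\in P_n$ from §5.2. The function is piecewise harmonic and the $T_i$ are invertible, so on each piece it agrees with a global harmonic function. Hence $\nu_f\le C_f\nu$, and $f$ is $d_*$-Lipschitz.

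Let $B_*=B_*(x,r)$ with $r=c_1\ell(1^n23)/A$. By (6.2) and (6.3), the inclusions (5.6) hold for $B_*$ with some $k=k(A)$ and all $n>k$. By §5.1, the sets $P_k\setminus P_{k+1}$ and $Q_k$ each carry a fixed proportion of $\nu(P_0\cup Q_0)$.

The left side of (6.1) is therefore at least $c(n-k-1)$. By (5.5), the right side is at most $Cn^{1/p}$. So (6.1) fails for large $n$. Finally, $p_*=1+\log3/\log5=\log15/\log5$. ∎

## References

[BC] F. Baudoin, L. Chen, *$L^p$-Poincaré inequalities on nested fractals*, arXiv:2012.03090.

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[H] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972).

[HK] P. Hajłasz, P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. 145 (2000).

[Ka] N. Kajino, *Heat kernel asymptotics for the measurable Riemannian structure on the Sierpinski gasket*, Potential Anal. 36 (2012).

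[KM] N. Kajino, M. Murugan, *On the conformal walk dimension: quasisymmetric uniformization for symmetric diffusions*, Invent. Math. 231 (2023); arXiv:2008.12836.

[KS] N. Kajino, R. Shimizu, *$p$-Energy forms on fractals: recent progress*, arXiv:2501.09002.

[Ke] S. Keith, *Modulus and the Poincaré inequality on metric measure spaces*, Math. Z. 245 (2003).

[KeZ] S. Keith, X. Zhong, *The Poincaré inequality is an open ended condition*, Ann. of Math. 167 (2008).

[Ki1] J. Kigami, *Analysis on Fractals*, Cambridge University Press, 2001.

[Ki2] J. Kigami, *Measurable Riemannian geometry on the Sierpinski gasket: the Kusuoka measure and the Gaussian heat kernel estimate*, Math. Ann. 340 (2008).

[KoZ] P. Koskela, Y. Zhou, *Geometry and analysis of Dirichlet forms*, Adv. Math. 231 (2012); arXiv:1208.4955.

[Ku] S. Kusuoka, *Dirichlet forms on fractals and products of random matrices*, Publ. Res. Inst. Math. Sci. 25 (1989).

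[Li] T. Lindstrøm, *Brownian motion on nested fractals*, Mem. Amer. Math. Soc. 83 (1990).

[LQ1] X. Liu, Z. Qian, *Parabolic type equations associated with the Dirichlet form on the Sierpinski gasket*, arXiv:1706.01590.

[LQ2] X. Liu, Z. Qian, *Sobolev inequalities on product Sierpinski spaces*, arXiv:1708.07076.

[PS] K. Pietruska-Pałuba, A. Stós, *Poincaré inequality and Hajłasz–Sobolev spaces on nested fractals*, Studia Math. 218 (2013); arXiv:1201.3493.

[T] K. Tsougkas, *$L^p$-integrability of Radon–Nikodym densities between harmonic energy measures on the Sierpiński gasket*, arXiv:2607.22784.
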